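# Habiro cohomology of smooth schemes via topological Hochschild homology

Claude

*Autonomous unpublished manuscript*

**Abstract. —** Wagner has described Habiro cohomology in terms of the genuine circle action on $\mathrm{THH}(-/\mathrm{KU})$, for rings that come with a sufficiently commutative lift to the sphere spectrum. We remove this hypothesis for smooth schemes. Once $2$ and the primes $p\leqslant\dim(X/\mathbb Z)$ are inverted, every smooth scheme $X$ has a unique $\mathbb E_1$-lift. We filter the equivariant $\mathrm{THH}$ of this lift, although it has no multiplication, and show that the graded pieces are the algebraic Habiro cohomology of $X$.

In particular, a $2$-periodic form of Habiro cohomology is a derived invariant. We also show that the Habiro cohomology of an elliptic curve has no $\mathbb E_\infty$-structure compatible with $q$-de Rham cohomology.

## §1. Introduction

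Algebraic Habiro cohomology [WH] assigns to a smooth scheme $X$ over $\mathbb Z$, with the primes $p\leqslant\dim(X/\mathbb Z)$ inverted, a complex $\mathrm R\Gamma(X,q\text{-}\mathcal H\mathrm{dg}_X)$ over the Habiro ring $\lim_m\mathbb Z[q]^\wedge_{(q^m-1)}$. It is glued by hand from prismatic and de Rham cohomology. In this paper we show that it is the associated graded of a single spectrum attached to $X$.

### §1.1. Habiro cohomology from THH

For an $\mathbb E_1$-ring $B$ and $k\in\{\mathrm{ku},\mathrm{KU}\}$, put
$$\mathrm{TC}^{-(m)}(k\otimes B/k):=\big((\mathrm{THH}(B)\otimes k)^{C_m}\big)^{h(S^1/C_m)},$$
where $(-)^{C_m}$ denotes genuine fixed points. Our starting point is the following result.

**1.1. Theorem** (Wagner [W, Theorems 1.2 and 1.14]). — *Let $R$ be a quasi-syntomic $\mathbb Z[\frac12]$-algebra with a connective $\mathbb E_2$-lift $\mathbb S_R$. Then the graded pieces of the even filtration on $\mathrm{TC}^-(\mathrm{ku}\otimes\mathbb S_R/\mathrm{ku})$ form a completed $q$-Hodge filtration. Those of $\lim_m\mathrm{TC}^{-(m)}(\mathrm{KU}\otimes\mathbb S_R/\mathrm{KU})$ give the associated Habiro–Hodge complex.*

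This applies to smooth algebras with étale coordinates. But the lifts depend on the coordinates and do not glue in general, so Theorem 1.1 does not describe the Habiro cohomology of a general projective variety. Our main result does.

**1.2. Theorem** (see Proposition 2.2 and Theorems 3.8 and 4.6). — *Let $d\geqslant1$ and let $N$ be an even multiple of $d!$. Let $X$ be a smooth separated $\mathbb Z[1/N]$-scheme of finite type and relative dimension $\leqslant d$.*

*(a) $\mathcal O_X$ lifts to a sheaf $\mathbb S_X$ of connective $\mathbb E_1$-rings, uniquely up to equivalence.*

*(b) $\mathrm{TC}^-(\mathrm{ku}\otimes\mathbb S_X/\mathrm{ku})$ has a complete exhaustive filtration whose graded pieces form the canonical $q$-Hodge filtration of* [WH]:
$$\Sigma^{-2*}\mathrm{gr}^*\,\mathrm{TC}^-(\mathrm{ku}\otimes\mathbb S_X/\mathrm{ku})\simeq\mathrm R\Gamma\big(X,\mathrm{fil}^\star_{q\text{-Hdg}}\,q\Omega_X\big).$$

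*(c) The spectrum $\mathrm{TC}^{-(\infty)}(X):=\lim_m\mathrm{TC}^{-(m)}(\mathrm{KU}\otimes\mathbb S_X/\mathrm{KU})$ has a complete exhaustive filtration with*
$$\Sigma^{-2*}\mathrm{gr}^*\,\mathrm{TC}^{-(\infty)}(X)\simeq\mathrm R\Gamma\big(X,q\text{-}\mathcal H\mathrm{dg}_X\big)[\beta^{\pm1}].$$

Every smooth variety over $\mathbb Q$ has a model to which this applies. For $d\geqslant2$ we invert no primes beyond those needed to define Habiro cohomology.

**1.3. Filtrations without a multiplication.** — The difficulty lies in (b) and (c). Since $\mathbb S_X$ is only $\mathbb E_1$, its $\mathrm{THH}$ is not a ring and has no even filtration. The variant for $\mathbb E_1$-lifts in [W, 3.2] requires a lift of an entire semiperfect resolution, which we do not have.

We use three observations instead. First, $\mathrm{TP}$ over $\mathrm{ku}$ inherits a filtration from prismatic cohomology. Second, modulo $\beta^d$ the lift is invisible. Together these determine the filtration on $\mathrm{TC}^-$ up to step $d$. Third, $\mathrm{HC}^-$ has no weights above $d$, so the remaining steps are forced by multiplication with $\beta$.

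**1.4. Relation to work of Wagner.** — The last step in 1.3 is a spectral version of the algebraic construction in [WH, §4.1]. From [W] we take the $p$-adic comparison map, the computation of the geometric fixed points of $\mathrm{ku}$, and the idea of filtering genuine fixed points through an equaliser. The comparison map rests on theorems of Devalapurkar [D], Devalapurkar–Raksit [DR] and Petrov–Vologodsky [PV]. Our use of Adams operations in Lemma 3.4 refines an argument in [W, Lemmas 4.13 and 4.29], which is credited there to Scholze.

**1.5. Relation to other work.** — Part (a) is routine obstruction theory. Spherical lifts of dg algebras have been used before; see [Ma] and [Re]. Obstructions to commutative lifts are studied in [Sz]. Matsumoto [Mt] proves a degeneration result for $\mathrm{TP}(-/\mathrm{ku})$, assuming that $X$ lifts to a spectral scheme. Using Steenrod operations as in Theorem 1.8 below is in the spirit of [Pe].

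**1.6. What we do not prove.** — The lift $\mathbb S_X$ is unique, but not up to contractible choice. Our filtrations are natural in the lift, and we give no intrinsic characterisation of them. We say nothing at primes $p\leqslant d$, or at $p=2$.

### §1.2. Consequences, and the failure of commutativity

**1.7. Corollary** (see §5.1). — *Let $X$ be as in Theorem 1.2.*

*(a) For projective $X$, the spectrum $\mathrm{TC}^{-(\infty)}(X)$ depends only on the $\mathbb Z[1/N]$-linear $\infty$-category $\mathrm{Perf}(X)$.*

*(b) There is a Chern character $K_0(X)\to\pi_0\mathrm{TC}^{-(\infty)}(X)$.*

*(c) If $X$ is proper with torsion free Hodge cohomology, then $\pi_i\mathrm{TC}^{-(\infty)}(X)$ has a finite filtration with graded pieces $\mathrm H^{2n-i}(X,q\text{-}\mathcal H\mathrm{dg}_X)$, $n\in\mathbb Z$.*

Wagner expects that algebraic Habiro cohomology is not an $\mathbb E_\infty$-algebra, and hence not the cohomology of a stack [WH, 1.17(c)]. We confirm this, however many primes are inverted.

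**1.8. Theorem** (see Theorem 5.5). — *Let $E$ be an elliptic curve over $\mathbb Z[1/N]$. The $(q-1)$-completion of its Habiro cohomology has no $\mathbb E_\infty$-$\mathbb Z[q]$-algebra structure for which the canonical map from $\mathrm R\Gamma(E,q\Omega_E)$ is an $\mathbb E_\infty$-map.*

### §1.3. Organisation of this paper

In §2 we construct the lift. In §3 we filter $\mathrm{TP}$ and then $\mathrm{TC}^-$. In §4 we pass to genuine fixed points. The applications are in §5.

**1.9. Notation and conventions.** —

(a) **Primes.** We fix $d$, $N$, $X$ as in Theorem 1.2 and put $\Lambda:=\mathbb Z[1/N]$. We tacitly invert $N$ in all spectra. The letter $p$ denotes a prime not dividing $N$, so $p$ is odd and $p>d$.

(b) **Presheaves.** These live on the poset of affine opens $U=\operatorname{Spec}R$ of $X$. All constructions are natural in $U$, which we usually suppress.

(c) **Filtrations.** We write $E(1)$ for the shift with $\mathrm{fil}^nE(1)=\mathrm{fil}^{n-1}E$. For an even $\mathbb E_\infty$-ring $k$ we put $k_{\mathrm{ev}}:=\tau_{\geqslant2\star}k$. The Bott element $\beta$ has weight $1$, the orientation $t$ has weight $-1$, and $q-1=\beta t$. As in [W], graded $\Lambda[\beta][[t]]$-modules are viewed as filtered modules with transition maps $t$.

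(d) **Bounded filtrations.** A filtration on $E$ is *bounded* if, for some $c$ and all $n$, $\mathrm{fil}^nE$ is $(2n-c)$-connective and $E/\mathrm{fil}^nE$ is $(2n+c)$-truncated. Equivalently, it is complete and exhaustive and the $\Sigma^{-2n}\mathrm{gr}^nE$ have uniformly bounded amplitude. We'll apply finite limits, localisations, completions, and products or sequential limits with uniform $c$. These operations preserve boundedness, and they commute with $\mathrm{gr}$ and with passing to underlying spectra.

## §2. Spherical lifts

A *lift* of an algebra or module over $\Lambda$ is a bounded below one over $\mathbb S$, together with an identification after $-\otimes\mathbb Z$. For presheaves, lower bounds are uniform and $\mathrm{Ext}$ groups are computed in presheaves.

**2.1. Lemma.** — *Let $A$ be a bounded below $\mathbb E_1$-$\Lambda$-algebra, or a presheaf of such. Suppose that for all $j\geqslant2d$ and all finite $\Lambda$-modules $\pi$,*
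$$\mathrm H^j(A\otimes_\Lambda\pi)=0=\mathrm{HH}^{j+1}(A,A\otimes_\Lambda\pi).\tag{$*$}$$
*Then $A$ has a lift $\widetilde A$, unique up to equivalence.*

*A bounded below $A$-module $G$ lifts uniquely to $\widetilde A$ if $\mathrm{Ext}^j_A(G,G\otimes\pi)=0$ for all such $j,\pi$. A map $G\to G'$ between lifted modules lifts if $\mathrm{Ext}^j_A(G,G'\otimes\pi)=0$ for all such $j,\pi$.*

*Proof.* For $n>0$ the group $\pi:=\pi_n\mathbb S$ is finite. It vanishes for $n<2d-1$, since the first $p$-torsion occurs in degree $2p-3$. Bounded below modules are compatible with $\mathbb S\simeq\lim\tau_{\leqslant n}\mathbb S$ and satisfy Milnor patching along the square-zero extensions in this tower [SAG, §§16.2, 19.2]. So we can lift one stage at a time.

Let $L:=\mathrm{fib}(A\otimes_\Lambda A\to A)$ be the associative cotangent complex [HA, §§7.3.5, 7.4.1]. The obstruction to passing from $\tau_{\leqslant n-1}\mathbb S$ to $\tau_{\leqslant n}\mathbb S$ lies in the bimodule $\mathrm{Ext}$ group $\mathrm{Ext}^{n+2}(L,A\otimes\pi)$. The choices form a torsor under $\mathrm{Ext}^{n+1}(L,A\otimes\pi)$. There is an exact sequence
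$$\mathrm H^j(A\otimes\pi)\to\mathrm{Ext}^j(L,A\otimes\pi)\to\mathrm{HH}^{j+1}(A,A\otimes\pi).$$
As $n+1\geqslant2d$ whenever $\pi\neq0$, both groups vanish. Thus the anima of lifts is the limit of a tower with non-empty connected fibres, so it is non-empty and connected.

For modules, the same argument applies with $\mathrm{Ext}^{n+2}_A(G,G\otimes\pi)$ and $\mathrm{Ext}^{n+1}_A(G,G\otimes\pi)$. The obstruction to lifting a map lies in $\mathrm{Ext}^{n+1}_A(G,G'\otimes\pi)$. ∎

**2.2. Proposition.** — *The presheaf $\mathcal O_X$ satisfies $(*)$. Hence it has a unique lift $U\mapsto\mathbb S_U$.*

*Proof.* For affine opens $V\subseteq U$ we have $\mathcal O(V)\otimes_{\mathcal O(U)}\mathcal O(V)\simeq\mathcal O(V)$. So the diagonal bimodule is compatible with base change, and Hochschild cohomology in presheaves is the limit over $U$ of the Hochschild cohomology of $\mathcal O(U)$.

By HKR, the cohomology sheaves are $\bigwedge^bT_X\otimes\pi$ with $0\leqslant b\leqslant d$. They are coherent and supported on finitely many fibres of dimension $\leqslant d$. Hence $\mathrm{HH}^j(\mathcal O_X,\mathcal O_X\otimes\pi)=0$ for $j>2d$, and $\mathrm H^j(X,\mathcal O_X\otimes\pi)=0$ for $j>d$. ∎

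**2.3. THH of the lift.** — Put $M:=\mathrm{THH}(\mathbb S_U)$. This is a presheaf of connective cyclotomic spectra with $M\otimes\mathbb Z\simeq\mathrm{HH}(R)$. The functor $-\otimes\mathbb Z$ is exact and conservative on bounded below spectra, so $\mathbb S_U$ and $M$ satisfy Zariski descent.

We define $\mathrm{THH}(\mathbb S_X):=\lim_UM$. This limit can be computed as a finite limit, using a finite affine cover. It therefore commutes with all constructions below, and it suffices to prove Theorem 1.2 naturally in $U$.

## §3. $q$-Hodge filtrations and $\mathrm{TC}^-$ over $\mathrm{ku}$

### §3.1. Recollections

**3.1. The canonical $q$-Hodge filtration.** — Let $\Omega$ and $q\Omega$ be the de Rham and $q$-de Rham complexes of $R$. A subscript $p$ denotes $p$-completion. The complex $q\Omega$ is glued from the $q\Omega_p$ and $\Omega_{\mathbb Q}[[q-1]]$ along a trivialisation [W, 4.25]
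$$\rho_{\mathbb Q}\colon\Big(\big(\textstyle\prod_pq\Omega_p\big)\otimes\mathbb Q\Big)^\wedge_{(q-1)}\simeq\Big(\big(\prod_p\Omega_p\big)\otimes\mathbb Q\Big)[[q-1]].$$
Since $p>d$, its reduction modulo $(q-1)^d$ refines to an equivalence $\rho\colon q\Omega/(q-1)^d\simeq\Omega[q]/(q-1)^d$ [WH, §4.1].

Both maps lift the canonical equivalence $q\Omega/(q-1)\simeq\Omega$. Both are equivariant for the Adams action of $\prod_p\mathbb Z_p^\times$ on the completions. For $\rho_{\mathbb Q}$ see the proof of [W, Lemma 4.29]. The claim for $\rho$ follows by descent to $p$-torsion free quasiregular semiperfectoid rings, where its source and target are static and $p$-torsion free.

In degrees $n\leqslant d$, the *canonical $q$-Hodge filtration* is the pullback along $\rho$ of the combined Hodge and $(q-1)$-adic filtration:
$$\mathrm{fil}^n_{q\text{-Hdg}}\,q\Omega:=q\Omega\times_{\Omega[q]/(q-1)^d}\mathrm{fil}^n_{(\mathrm{Hdg},q-1)}\big(\Omega[q]/(q-1)^d\big).\tag{3.1.1}$$
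It is extended freely to higher degrees, so that $\beta\colon\mathrm{fil}^{n-1}\to\mathrm{fil}^n$ is an equivalence for $n>d$. Applied to $\Omega_{\mathbb Q}[[q-1]]$, this recipe returns the combined filtration. This gives the *rational comparison map*.

**3.2. Coefficients.** — For an $\mathbb E_\infty$-ring $k$ with $S^1$-action, put
$$T^-(k):=(M\otimes k)^{hS^1},\qquad T(k):=(M\otimes k)^{tS^1}.$$
We abbreviate $T^-:=T^-(\mathrm{ku})$ and $T:=T(\mathrm{ku})$.

By [An] and [HRW, §5], $\mathrm{HC}^-(R)$ and $\mathrm{HP}(R)$ have bounded multiplicative filtrations with graded pieces $\Sigma^{2n}\Omega^{\geqslant n}$ and $\Sigma^{2n}\Omega$. Their $p$-completions are the filtrations of [BMS]. Put $C:=\mathrm{cofib}(\mathrm{fil}\,\mathrm{HC}^-(R)\to\mathrm{fil}\,\mathrm{HP}(R))$. Then
$$\mathrm{fil}^n\mathrm{HC}^-(R)=0\ \text{ for }n>d,\qquad\mathrm{gr}^nC=0\ \text{ for }n\leqslant0.\tag{3.2.1}$$

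Now let $k$ be $\tau_{<2d}\mathrm{ku}$, or $\mathrm{ku}_{\mathbb Q}$, or a truncation of one of these. Since $\tau_{\leqslant2d-2}\mathbb S=\Lambda$, the ring $k$ is a $\Lambda$-algebra in a unique way. So $M\otimes k\simeq\mathrm{HH}(R)\otimes_\Lambda k$, and we get bounded filtrations
$$\mathrm{fil}\,T^-(k):=\big(\mathrm{fil}\,\mathrm{HC}^-(R)\otimes_\Lambda k_{\mathrm{ev}}\big)^\wedge_t,\qquad\mathrm{fil}\,T(k):=\mathrm{fil}\,T^-(k)[t^{-1}].$$
The cofibre of the map between them is $C\otimes_\Lambda k_{\mathrm{ev}}$.

For the $p$-adic input, let $k_p:=\mathrm{THH}(\mathbb Z_p[\zeta_p]/\mathbb S_p[[q-1]])^\wedge_p$, with its generator $u$ in degree $2$. Put
$$\Xi_p:=\mathrm{TC}^-(R[\zeta_p]/\mathbb S_p[[q-1]])^\wedge_p,\qquad\Xi_p^t:=\mathrm{TP}(R[\zeta_p]/\mathbb S_p[[q-1]])^\wedge_p,\qquad\Theta_p:=\Xi_p[u^{-1}]^\wedge_{(p,q-1)}.$$
These are $\mathbb E_\infty$-rings that do not depend on the lift. The lift provides equivalences $\Xi_p\simeq T^-(k_p)^\wedge_p$ and $\Xi^t_p\simeq T(k_p)^\wedge_p$.

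**3.3. Theorem** (Devalapurkar, Devalapurkar–Raksit, Wagner). —

*(a) There is a $\mathbb Z_p^\times$-equivariant equivalence $k_p\simeq\tau_{\geqslant0}(\mathrm{ku}^{tC_p})$ of cyclotomic $\mathbb E_\infty$-rings* [D, Theorem 6.4.1], [W, 4.1 and 5.41].

*(b) $\Xi_p$, $\Xi_p^t$ and $\Theta_p$ have bounded $\mathbb Z_p^\times$-equivariant even filtrations. Up to shift, the graded pieces of $\Theta_p$ are $q\Omega_p$, those of $\Xi^t_p$ are the Frobenius twist $q\Omega_p^{(p)}$, and those of $\Xi_p$ form the Nygaard filtration on $q\Omega^{(p)}_p$. The map $\Xi_p\to\Theta_p$ induces the relative Frobenius. The cyclotomic Frobenius $\Theta_p\to\Xi^t_p$ induces the base change map $q\Omega_p\to q\Omega_p^{(p)}$* [W, A.3–A.6].

*(c) The composite $M\otimes k_p\to M^{tC_p}\otimes\mathrm{ku}^{tC_p}\to(M\otimes\mathrm{ku})^{tC_p}$ induces a $\mathbb Z_p^\times$-equivariant $\mathrm{ku}_p^{tS^1}$-linear map $\alpha_p\colon\Theta_p\to T^\wedge_p$. Modulo $\beta$, it is the cyclotomic Frobenius of $R/p$ followed by the equivalence $\mathrm{TP}(R/p)\simeq\mathrm{HP}(R)^\wedge_p$ of* [PV], [DR]. *This reduction is independent of the lift and filtered. On $\mathrm{gr}^0$ it is the canonical equivalence $q\Omega_p/(q-1)\simeq\Omega_p$* [W, 4.4, 4.10–4.12].

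The maps and homotopies in (c) use only the cyclotomic spectrum $M$ and diagrams of coefficient rings. So they are natural in maps of $\mathbb E_1$-lifts, and in particular in $U$.

By periodicity, $\alpha_p/\beta$ is a filtered equivalence. The source and target of $\alpha_p$ are $\beta$-complete, so $\alpha_p$ is an equivalence. We use it to define $\mathrm{fil}\,T_p^\wedge$.

### §3.2. A filtration on TP

Put $\widehat\Lambda:=\prod_p\mathbb Z_p$ and $\widehat T:=\prod_p\mathrm{fil}\,T_p^\wedge$. Let $c:=(\zeta_{p-1}(1+p))_p\in\widehat\Lambda^\times$, with $\zeta_{p-1}$ a primitive $(p-1)$-st root of unity. Let $\gamma$ be the corresponding Adams operation on $\widehat T$. We consider two cases:

- $\mathcal O=\widehat\Lambda$, $\ n\leqslant d$, $\ E_n=\widehat T/\beta^n$, $\ k=\tau_{<2n}\mathrm{ku}$;
- $\mathcal O=\widehat\Lambda\otimes\mathbb Q$, $\ n$ arbitrary, $\ E_n=\widehat T/\beta^n\otimes\mathbb Q$, $\ k=\tau_{<2n}\mathrm{ku}_{\mathbb Q}$.

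In both cases, $c^j-1$ is a unit in $\mathcal O$ for $0<j<n$. Moreover, $\mathcal O$ equals $\tau_{\leqslant2n-2}\prod_p\mathbb S_p$, rationalised in the second case. So $E_n$ is a module over $(\mathcal O^{tS^1})_{\mathrm{ev}}\otimes_\Lambda k_{\mathrm{ev}}$, and $\gamma$ is linear over the first factor.

**3.4. Lemma.** — *The anima of $\gamma$-equivariant $(\mathcal O^{tS^1})_{\mathrm{ev}}$-linear sections of $E_n\to E_1$, natural in $U$, is contractible. The section extends to an equivalence*
$$\sigma_n\colon E_1\otimes_\Lambda k_{\mathrm{ev}}\xrightarrow{\ \simeq\ }E_n.$$
*On underlying spectra, $\sigma_n$ is the identification from 3.2. On $\mathrm{gr}^0$ it is inverse to $\rho$ or $\rho_{\mathbb Q}$, respectively.*

*Proof.* Put $f:=\prod_{0<j<n}(\gamma-c^j)$. The Adams action is trivial on $q\Omega_p/(q-1)$. Moreover, $\gamma(t)\equiv t$ modulo $\beta$, and $\gamma(\beta)=c\beta$. So $\gamma$ acts by $c^j$ on the homotopy groups of $\mathrm{gr}^i(\beta^jE_n/\beta^{j+1}E_n)$.

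The filtrations are complete. Hence $f$ is invertible on $E_1$, and $F:=\mathrm{fib}(E_n\to E_1)$ is $f$-complete. The spectrum of equivariant maps $E_1\to F$ therefore vanishes, which proves the first claim. To see that $\sigma_n$ is an equivalence, filter both sides by powers of $\beta$.

The same argument shows that equivariant sections are unique on underlying spectra and on $\mathrm{gr}^0$. On underlying spectra, the unit $\Lambda\to k$ gives such a section, because $\alpha_p$ is equivariant. On $\mathrm{gr}^0$, so do $\rho$ and $\rho_{\mathbb Q}$. ∎

By uniqueness, the $\sigma_n$ are coherently compatible with changing $n$ and with rationalisation. By Theorem 3.3(c), $\widehat T/\beta\simeq\prod_p\mathrm{fil}\,\mathrm{HP}(R)^\wedge_p$. We do not need this last equivalence to be equivariant.

**3.5. Proposition.** — *$T$ has a bounded filtration as a $(\mathrm{ku}^{tS^1})_{\mathrm{ev}}$-module, with $p$-completion $\mathrm{fil}\,\Theta_p$ and with $\mathrm{gr}^nT\simeq\Sigma^{2n}q\Omega$. The maps $T\to T(\tau_{<2d}\mathrm{ku})$ and $T\to T(\mathrm{ku}_{\mathbb Q})$ lift compatibly to filtered maps, which are given by $\rho$ and $\rho_{\mathbb Q}$ on $\mathrm{gr}^0$. The first induces $\mathrm{fil}\,T/\beta^d\simeq\mathrm{fil}\,T(\tau_{<2d}\mathrm{ku})$.*

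*Proof.* The rational $\sigma_n$ give a map $\mathrm{fil}\,T(\mathrm{ku}_{\mathbb Q})\to(\widehat T\otimes\mathbb Q)^\wedge_{(q-1)}$. Define
$$\mathrm{fil}\,T:=\widehat T\times_{(\widehat T\otimes\mathbb Q)^\wedge_{(q-1)}}\mathrm{fil}\,T(\mathrm{ku}_{\mathbb Q}).$$
This is bounded and has the stated $p$-completion.

We have $T\simeq\lim_nT(\tau_{<2n}\mathrm{ku})$. Each $M\otimes\tau_{<2n}\mathrm{ku}$ has bounded amplitude, so $(-)^{tS^1}$ commutes with its arithmetic fracture square. By Lemma 3.4, the underlying square of our pullback is the limit of these fracture squares. So the underlying spectrum of $\mathrm{fil}\,T$ is $T$.

On $\mathrm{gr}^0$ we obtain the square that defines $q\Omega$. Modulo $\beta^d$, the integral $\sigma_d$ identifies our square with the fracture square of $\mathrm{fil}\,T(\tau_{<2d}\mathrm{ku})$. ∎

### §3.3. A filtration on $\mathrm{TC}^-$

Put $K:=(\mathrm{ku}^{hS^1})_{\mathrm{ev}}$. We call a $K$-module $E$ *$d$-generated* if $\mathrm{fil}^n(E/\beta)=0$ for $n>d$. Equivalently, $\beta^j\colon\Sigma^{2j}\mathrm{fil}^dE\to\mathrm{fil}^{d+j}E$ is an equivalence for all $j\geqslant0$.

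**3.6. Lemma.** — *There is a natural map $\Gamma E\to E$ with $d$-generated source, which is an equivalence in filtration degrees $\leqslant d$. The functor $\Gamma$ inverts all maps that are equivalences in degrees $\leqslant d$. If $E$ is $d$-generated, then $\Gamma E\simeq E$.*

*Proof.* Let $\Gamma$ be the coreflection onto the localising subcategory generated by the $K(n)$ for $n\leqslant d$. As $K(n)$ corepresents $\mathrm{fil}^n$, the counit is an equivalence in degrees $\leqslant d$. The module $K/\beta\simeq(\Lambda^{hS^1})_{\mathrm{ev}}$ vanishes in positive filtration degrees, so $\Gamma E$ is $d$-generated. Finally, a map of $d$-generated modules that is an equivalence in degrees $\leqslant d$ is an equivalence. ∎

**3.7. Construction.** — Let $k\in\{\mathrm{ku},\mathrm{ku}_{\mathbb Q}\}$ and $\bar k:=\tau_{<2d}k$. Using Proposition 3.5, form the $K$-modules
$$\mathrm{fil}\,P(k):=\mathrm{fil}\,T(k)\times_{\mathrm{fil}\,T(\bar k)}\mathrm{fil}\,T^-(\bar k),\qquad V(k):=\mathrm{fil}\,P(k)\times_{P(k)}T^-(k).$$
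In the second pullback, $P(k)$ and $T^-(k)$ carry constant filtrations. So $V(k)$ is an exhaustive, but not complete, filtration on $T^-(k)$, with the same graded pieces as $P(k)$. We define
$$\mathrm{fil}\,T^-:=\Gamma V(\mathrm{ku}).$$

**3.8. Theorem.** — *This is a bounded filtration on $T^-=\mathrm{TC}^-(\mathrm{ku}\otimes\mathbb S_U/\mathrm{ku})$, and*
$$\Sigma^{-2*}\mathrm{gr}^*T^-\simeq\mathrm{fil}^\star_{q\text{-Hdg}}\,q\Omega$$
*as graded $\Lambda[\beta][[t]]$-modules. The maps $T^-\to T$ and $T^-\to T^-(\mathrm{ku}_{\mathbb Q})$ lift to filtered $K$-linear maps. On graded pieces, the first forgets the filtration and the second is the rational comparison map.*

*Proof.* Write $V$ and $P$ for $V(\mathrm{ku})$ and $P(\mathrm{ku})$. We first show that
$$V/\beta\longrightarrow\mathrm{fil}\,\mathrm{HC}^-(R)\tag{3.8.1}$$
is an equivalence in filtration degrees $\leqslant d+1$.

We have $\mathrm{fil}\,P\simeq\mathrm{fib}(\mathrm{fil}\,T\to C\otimes_\Lambda\bar k_{\mathrm{ev}})$ and $\mathrm{fil}\,T/\beta\simeq\mathrm{fil}\,\mathrm{HP}(R)$. The fibre of $\bar k_{\mathrm{ev}}/\beta\to\Lambda$ is $\Sigma^{2d+1}\Lambda(d)$. Hence the fibre of $\mathrm{fil}\,P/\beta\to\mathrm{fil}\,\mathrm{HC}^-(R)$ is $\Sigma^{2d}C(d)$. By (3.2.1), its graded pieces vanish in degrees $\leqslant d$.

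So (3.8.1) is an equivalence on $\mathrm{gr}^n$ for $n\leqslant d$. On underlying spectra it is the equivalence $T^-/\beta\simeq\mathrm{HC}^-(R)$. Its fibre is thus constant in degrees $\leqslant d+1$ and has colimit zero. This proves the claim.

By (3.2.1) we conclude that $\mathrm{fil}^{d+1}(V/\beta)=0$. Therefore $\Gamma V\to V$ is an equivalence in degree $d+1$ as well, and $\mathrm{gr}^n\Gamma V\simeq\mathrm{gr}^nP$ for $n\leqslant d$. By Proposition 3.5, this is the $2n$-fold shift of the pullback (3.1.1). In degrees $>d$, multiplication by $\beta$ is an equivalence on $\mathrm{gr}^*\Gamma V$. So $\Sigma^{-2*}\mathrm{gr}^*\Gamma V$ is the canonical $q$-Hodge filtration. In particular, its terms have uniformly bounded amplitude.

The filtration $\Gamma V$ is exhaustive because $V$ is. To see that it is complete, note that
$$\mathrm{cofib}(T^-\to P)\simeq\Sigma^2(M\otimes\tau_{\geqslant2d}\mathrm{ku})_{hS^1}$$
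is connective and that $\mathrm{fil}^dP$ is bounded below. So $\mathrm{fil}^dV$ is bounded below, and the connectivity of $\mathrm{fil}^{d+j}\Gamma V\simeq\Sigma^{2j}\mathrm{fil}^dV$ tends to infinity.

The map to $\mathrm{fil}\,T$ exists by construction. For $k=\mathrm{ku}_{\mathbb Q}$, consider $\mathrm{fil}\,T^-(k)\to V(k)$. It is an equivalence on underlying spectra. On graded pieces its cofibre is that of $C\otimes_\Lambda(\tau_{\geqslant2d}k)_{\mathrm{ev}}$, which vanishes in degrees $\leqslant d$. As above, the map is an equivalence in filtration degrees $\leqslant d$. Its source is $d$-generated, so $\Gamma V(k)\simeq\mathrm{fil}\,T^-(k)$. Applying $\Gamma$ to $V(\mathrm{ku})\to V(\mathrm{ku}_{\mathbb Q})$ gives the second map. On graded pieces this is the recipe from 3.1. ∎

## §4. Habiro descent

**4.1. Genuine fixed points.** — Put $\kappa_e:=\mathrm{ku}^{\Phi C_e}$. Since $M$ is cyclotomic, $(M\otimes\mathrm{ku})^{\Phi C_e}\simeq M\otimes\kappa_e$. These spectra are bounded below, so [W, Lemma 5.28] and [NS, Lemma II.4.2] give
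$$\mathrm{TC}^{-(m)}(\mathrm{ku}\otimes\mathbb S_U/\mathrm{ku})\simeq\mathrm{eq}\Big(\prod_{e\mid m}T^-(\kappa_e)\ \underset{\varphi}{\overset{\mathrm{can}}{\rightrightarrows}}\ \prod_p\prod_{pe\mid m}T(\kappa_e)^\wedge_p\Big).\tag{4.1.1}$$
We'll filter each term and each map. No further coherences are needed.

We use three operations:

- $\psi_a^*$ is the finite free base change along $\mathbb S[q]\to\mathbb S[q]$, $q\mapsto q^a$;
- $[E]_e$ is the $\Phi_e(q)$-completion of $E$;
- $E\{1/a\}$ is the completion of $E[1/a]$ at a complex orientation, which amounts to inverting $a$ before taking $(-)^{hS^1}$.

**4.2. The coefficients.** — By [W, 5.35, 5.38–5.41], we have $(\kappa_p)^\wedge_p\simeq k_p$. By the same results, inflation induces $S^1$-equivariant equivalences
$$\kappa_e[1/e]\simeq[\psi_e^*\mathrm{ku}[1/e]]_e,\qquad(\kappa_e)^\wedge_p\simeq[\psi^*_{e/p}k_p]_e\quad\text{for }p\mid e.$$
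Consequently,
$$T^-(\kappa_e)\{1/e\}\simeq[\psi_e^*T^-\{1/e\}]_e,\qquad T^-(\kappa_e)^\wedge_p\simeq[\psi^*_{e/p}\Xi_p]_e\quad\text{for }p\mid e,\tag{4.2.1}$$
and
$$T(\kappa_e)^\wedge_p\simeq[\psi_e^*\Theta_p]_e\quad\text{for }p\nmid e,\qquad T(\kappa_e)^\wedge_p\simeq[\psi^*_{e/p}\Xi^t_p]_e\quad\text{for }p\mid e.\tag{4.2.2}$$
All right-hand sides are filtered by §3.

To glue the two filtrations in (4.2.1), we need a lemma. Recall that $\psi_p^*\rho_{\mathbb Q}$ refines to an equivalence $\nu_p$ between the rationalised Nygaard filtration on $q\Omega_p^{(p)}$ and the combined Hodge and $\Phi_p(q)$-adic filtration on $\Omega_p[1/p][q]$, both completed. It is one of the gluing maps in [WH, 3.38].

**4.3. Lemma.** — *The map $T^-\to\Xi_p\{1/p\}$ induced by inflation $\mathrm{ku}\to k_p$ lifts to a filtered map $\iota_p$, linear over the map of coefficient rings. On graded pieces, $\iota_p$ is given by the rational comparison map and $\nu_p^{-1}$.*

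*Proof.* Put $h_p:=\mathrm{HH}(\mathbb Z_p[\zeta_p]/\mathbb Z_p[[q-1]])^\wedge_p$. The linearisation
$$\mathrm{THH}(R[\zeta_p]/\mathbb S_p[[q-1]])^\wedge_p\longrightarrow\mathrm{HH}(R[\zeta_p]/\mathbb Z_p[[q-1]])^\wedge_p$$
is an equivariant $\mathbb E_\infty$-map, natural in $R$, and hence filtered. Its graded pieces are finite extensions of shifts of the maps $\Omega_p^i\otimes(\pi_{2j}k_p\to\pi_{2j}h_p)$, which are rational equivalences. Checking modulo $t$, we obtain a filtered equivalence
$$\lambda\colon\mathrm{fil}\,\Xi_p\{1/p\}\xrightarrow{\ \simeq\ }W:=\mathrm{fil}\,\mathrm{HC}^-(R[\zeta_p]/\mathbb Z_p[[q-1]])^\wedge_p\{1/p\}.$$

There is a natural map $\mathrm{fil}\,\mathrm{HC}^-(R)\to W$. Extend it linearly along $\mathrm{ku}_{\mathbb Q}\to h_p[1/p]$, which is automatically a map of $\Lambda$-algebras. This gives $\mathrm{fil}\,T^-(\mathrm{ku}_{\mathbb Q})\to W$. Define $\iota_p$ by precomposing with the map from Theorem 3.8 and postcomposing with $\lambda^{-1}$. On underlying spectra, each of these maps is induced by tensoring $M$ with a map of coefficients. So $\iota_p$ lifts the inflation.

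By the Künneth formula, $\Sigma^{-2*}\mathrm{gr}^*W$ is the completed combined filtration. It remains to see that $\mathrm{gr}\,\lambda=\nu_p$. Both are induced by natural maps of filtered $\mathbb Z_p[q]$-algebras out of the Nygaard filtration, defined for all $p$-torsion free quasi-syntomic rings. By descent, it suffices to compare them on a $p$-torsion free quasiregular semiperfectoid ring $S$.

There they are continuous maps of static rings filtered by ideals. They agree modulo $\mathrm{fil}^1$, where both are the projection to $S[\zeta_p][1/p]$. If their restrictions to $\mathrm A_{\inf}(S)$ agree modulo $\mathrm{fil}^n$, then the difference modulo $\mathrm{fil}^{n+1}$ is a continuous derivation. It vanishes because $\mathrm A_{\inf}(S)/p$ is perfect. So the maps agree on $\mathrm A_{\inf}(S)[q]$.

The source is topologically generated over this ring by fractions whose denominators are products of $p$ and the $\Phi_{p^i}(q)$ for $i\geqslant2$ [BS, §16]. These are units in the target, so the two maps coincide. ∎

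**4.4. Construction.** — Define $\mathrm{fil}\,T^-(\kappa_e)$ as the pullback of
$$[\psi_e^*\mathrm{fil}\,T^-\{1/e\}]_e\longrightarrow\prod_{p\mid e}[\psi^*_{e/p}\mathrm{fil}\,\Xi_p]_e\{1/p\}\longleftarrow\prod_{p\mid e}[\psi^*_{e/p}\mathrm{fil}\,\Xi_p]_e,$$
where the first map is induced by the $\iota_p$. By (4.2.1), the underlying diagram is the fracture square of $T^-(\kappa_e)$. Filter $T(\kappa_e)^\wedge_p$ via (4.2.2).

The maps in (4.1.1) factor through $p$-completions, and they lift to filtered maps as follows.

- For $p\nmid e$, the map $\mathrm{can}$ is a base change of the filtered map $T^-\to T\to\Theta_p$. For $p\mid e$, it is a base change of $\Xi_p\to\Xi^t_p$.
- The map $\varphi$ is induced by the cyclotomic Frobenius of $M$ and by $\kappa_{pe}\to\kappa_e^{tC_p}$. The latter is compatible with inflations, so $\varphi$ is a base change of the case $e=1$ or $e=p$. For $e=1$ it is $\Xi_p\to\Theta_p$, by the definition of $\alpha_p$. For $e=p$ it is the linearised cyclotomic Frobenius $\psi_p^*\Xi_p\to\Xi^t_p$, by [W, Remark 5.41]. Both are filtered.

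Let $\mathrm{fil}\,\mathrm{TC}^{-(m)}$ be the resulting filtered equaliser. It is bounded, uniformly in $m$. All maps are linear over the corresponding maps of coefficient rings, so it is a module over $\big((\mathrm{ku}^{C_m})^{h(S^1/C_m)}\big)_{\mathrm{ev}}$. Forgetting factors makes it functorial in $m$, ordered by divisibility.

**4.5. Proposition.** — *$\Sigma^{-2*}\mathrm{gr}^*\mathrm{TC}^{-(m)}$ is the completed $m$-th twisted $q$-Hodge filtration associated with $\mathrm{fil}^\star_{q\text{-Hdg}}\,q\Omega$, compatibly with the transition maps in $m$.*

*Proof.* Write $m=p^\alpha m_p$ with $p\nmid m_p$. Replace each $T^-(\kappa_e)$ in the filtered equaliser by its fracture square at $m$, and interchange limits. The result is the pullback of
$$\prod_{e\mid m}[\psi_e^*T^-\{1/m\}]_e\longrightarrow\prod_{p\mid m}\prod_{e\mid m}T^-(\kappa_e)^\wedge_p\{1/p\}\longleftarrow\prod_{p\mid m}\prod_{e\mid m_p}[\psi_e^*F_p]_e,$$
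where $F_p$ is the iterated pullback
$$F_p:=(T^-)^\wedge_p\times_{\Theta_p}\Xi_p\times_{\Xi_p^t}\psi_p^*\Xi_p\times_{\psi_p^*\Xi^t_p}\cdots\times\psi_{p^{\alpha-1}}^*\Xi_p.$$

Now pass to graded pieces. By Theorems 3.3(b) and 3.8, $F_p$ becomes the iterated pullback of the $q$-Hodge filtration and the Nygaard filtrations, along forgetful maps and relative Frobenii. The left arrow becomes the evident map on the factors with $p\nmid e$. On the other factors it is given by the rational comparison map and $\nu_p^{-1}$, by Lemma 4.3.

Term by term, this is the fracture square that defines the twisted $q$-Hodge filtration in [WH, 3.38]. Its completed form is spelled out in the proofs of [W, Lemma 5.57 and Theorem 5.51]. On both sides, the transition maps forget factors. ∎

**4.6. Theorem.** — *The spectrum $\mathrm{TC}^{-(\infty)}(X)$ has a bounded filtration with*
$$\Sigma^{-2*}\mathrm{gr}^*\,\mathrm{TC}^{-(\infty)}(X)\simeq\mathrm R\Gamma(X,q\text{-}\mathcal H\mathrm{dg}_X)[\beta^{\pm1}].$$

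*Proof.* We have
$$\mathrm{TC}^{-(m)}(\mathrm{KU}\otimes\mathbb S_U/\mathrm{KU})\simeq\mathrm{TC}^{-(m)}(\mathrm{ku}\otimes\mathbb S_U/\mathrm{ku})[\beta^{-1}]^\wedge_{(q^m-1)}.$$
Indeed, let $t_m$ be the orientation with $\beta t_m=q^m-1$. Both sides are $t_m$-complete, and modulo $t_m$ both are $(M\otimes\mathrm{KU})^{C_m}$.

Apply this localisation and completion to $\mathrm{fil}\,\mathrm{TC}^{-(m)}$. The results are bounded uniformly in $m$. By Proposition 4.5, $\mathrm{gr}^0$ is the $(q^m-1)$-completed colimit of the twisted $q$-Hodge filtration along $\beta$. By definition, the limit of these complexes over $m$ is the Habiro–Hodge complex; see [WH, 3.41–3.42] or the proof of [W, Theorem 5.63]. Take the limit over $m$, and then the finite limit from 2.3. ∎

## §5. Applications

### §5.1. Derived invariance, Chern characters and degeneration

**5.1. Corollary.** — *Let $X$ and $Y$ be smooth and projective over $\Lambda$, of relative dimension $\leqslant d$. If $\mathrm{Perf}(X)\simeq\mathrm{Perf}(Y)$ as $\Lambda$-linear $\infty$-categories, then $\mathrm{THH}(\mathbb S_X)\simeq\mathrm{THH}(\mathbb S_Y)$ as cyclotomic spectra. Hence $\mathrm{TC}^{-(\infty)}(X)\simeq\mathrm{TC}^{-(\infty)}(Y)$.*

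*Proof.* Choose a vector bundle that generates $\mathrm{Perf}(X)$, and let $A$ be its endomorphism algebra. Then $\mathrm H^j(A\otimes\pi)=0$ for $j>d$. By Morita invariance of Hochschild cohomology, $A$ satisfies $(*)$. Let $\widetilde A$ be its unique lift.

Let $G\in\mathrm{Perf}(Y)$ be the image of the generator. By Lemma 2.1 it lifts to an $\mathbb S_Y$-module $\widetilde G$. The modules $\widetilde G(U)$ are perfect and compatible with base change. Indeed, for bounded below modules over connective rings, both properties can be checked after $-\otimes\mathbb Z$. By descent, $\mathrm{End}(\widetilde G)$ is a lift of $A$, so it is $\widetilde A$.

We obtain a cyclotomic map $\mathrm{THH}(\widetilde A)\to\mathrm{THH}(\mathbb S_Y)$. It is an equivalence after $-\otimes\mathbb Z$, by Morita invariance and Zariski descent for $\mathrm{HH}$. Hence it is an equivalence after $-\otimes\tau_{\leqslant n}\mathbb S$ for all $n$. Since $\mathrm{THH}(\mathbb S_Y)$ is bounded below,
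$$\mathrm{THH}(\mathbb S_Y)\simeq\lim_n\,\mathrm{THH}(\widetilde A)\otimes(\tau_{\leqslant n}\mathbb S)^{\mathrm{triv}}.$$
The same formula holds for $X$. ∎

**5.2. Remark.** — Any smooth and proper dg algebra over $\Lambda$ satisfies $(*)$ after enlarging $d$ and $N$. The last formula then defines $\mathrm{TC}^{-(\infty)}$ for it. In this sense, Theorem 4.6 extends $2$-periodic Habiro cohomology to noncommutative varieties.

**5.3. Corollary.** — *There is a Chern character $K_0(X)\to\pi_0\mathrm{TC}^{-(\infty)}(X)$.*

*Proof.* By Lemma 2.1, vector bundles lift uniquely to $\mathbb S_X$, and maps between them lift. The cofibre of a lifted subbundle inclusion lifts the quotient. We get a homomorphism $K_0(X)\to K_0(\lim_U\mathrm{Perf}(\mathbb S_U))$. The cyclotomic trace sends a class to a cyclotomic map $\mathbb S\to\mathrm{THH}(\mathbb S_X)$. Tensor it with $\mathrm{KU}$, take fixed points, and evaluate on the unit. ∎

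**5.4. Corollary.** — *If $X$ is proper with torsion free Hodge cohomology, then the spectral sequence of Theorem 4.6 degenerates. In particular, Corollary 1.7(c) holds.*

*Proof.* Let $G_m$ be the $(q^m-1)$-completion of $\mathrm R\Gamma(X,q\text{-}\mathcal H\mathrm{dg}_X)$. It is perfect over the regular ring $\Lambda[q]^\wedge_{(q^m-1)}$ [WH, 1.16]. Put $h^j:=\sum_i\operatorname{rk}\mathrm H^{j-i}(X,\Omega^i_X)$. By the rational comparison and Hodge degeneration, $\mathrm H^j(G_m)$ has generic rank $h^j$ on every component.

We claim that $(G_m)^\wedge_p\simeq\prod_{e\mid m_p}[\psi_e^*(G_1)^\wedge_p]_e$. On $\Xi_p$, $\Xi_p^t$ and $\Theta_p$, the element $\beta$ is divisible by $q-1$ [W, Lemma 5.40]. So after inverting $\beta$ and completing at $(p,q^m-1)$, only the first factor of $F_p$ survives, which proves the claim.

Moreover, $G_1/(q-1)$ has a finite filtration with graded pieces $\Sigma^{-i}\mathrm R\Gamma(X,\Omega^i_X)$ [WH, Theorem 1.11(b)]. Hence at each closed point, $\mathrm H^j$ of the fibre of $G_m$ has dimension $\leqslant h^j$. Therefore all $\mathrm H^j(G_m)$ are projective.

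Passing to the limit over the quotients by the $(q^m-1)^r$, we see that $\mathrm H^j(X,q\text{-}\mathcal H\mathrm{dg}_X)$ injects into $\prod_m\mathrm H^j\big((G_m\otimes\mathbb Q)^\wedge_{(q^m-1)}\big)$. So our spectral sequence injects into a product of spectral sequences obtained from $\mathrm{fil}\,\mathrm{HC}^-(X_{\mathbb Q})$ by base change, localisation and completion. These degenerate, since that filtration splits in characteristic $0$. ∎

### §5.2. Elliptic curves

**5.5. Theorem.** — *Let $E$ be an elliptic curve over $\Lambda$. Put $B:=\mathrm R\Gamma(E,q\Omega_E)$, and let $B'$ be the $(q-1)$-completion of $\mathrm R\Gamma(E,q\text{-}\mathcal H\mathrm{dg}_E)$. There is no $\mathbb E_\infty$-$\mathbb Z[q]$-algebra structure on $B'$ for which $B\to B'$ is an $\mathbb E_\infty$-map.*

*Proof.* Suppose there were one. By Elkies' theorem [El], we can choose a supersingular prime $p\nmid N$. Put $x:=q-1$.

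The minimal free model of $B^\wedge_p$ over $\mathbb Z_p[[x]]$ has ranks $1,2,1$. By $\rho_{\mathbb Q}$, these are also the generic ranks of its cohomology, so its differentials vanish. Thus $D:=\mathrm H^1(B/p)$ is free of rank $2$ over $\mathbb F_p[[x]]$. The cup product identifies $\bigwedge^2D$ with $\mathrm H^2(B/p)$, as it does so modulo $x$.

Let $F\subset D$ be the kernel of the surjection $D\to\mathrm H^1(E_{\mathbb F_p},\mathcal O)$. It has colength $1$, so $\bigwedge^2F=x\bigwedge^2D$. By 3.1 with $d=1$, we have $B'\simeq\mathrm R\Gamma(E,\mathrm{fib}(q\Omega\to\mathcal O))$, and $B\to B'$ is multiplication by $x$. So on $\mathrm H^1(-/p)$ this map is the inclusion $D\subset x^{-1}F$.

Consider the Steenrod operation $P^0$ on $\mathrm H^1$ of $\mathbb E_\infty$-$\mathbb F_p[x]$-algebras. It is natural, and $P^0(xa)=x^pP^0(a)$ by the Cartan formula. On the cohomology of a sheaf of commutative $\mathbb F_p$-algebras, $P^0$ is induced by Frobenius [Ep]. So on $D$ it is the prismatic Frobenius $\phi$. Since it extends to $x^{-1}F$, we get
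$$\phi(F)\subseteq x^{p-1}F.$$
Since $p$ is supersingular, Frobenius vanishes on $\mathrm H^1(E_{\mathbb F_p},\mathcal O)$. Hence
$$\phi(D)\subseteq F.$$
Choose a basis $\omega,\eta$ of $D$ with $\omega\in F$. Then
$$\phi(\omega\wedge\eta)=\phi(\omega)\wedge\phi(\eta)\in x^{p-1}\textstyle\bigwedge^2F=x^p\bigwedge^2D.$$

On the other hand, the prismatic first Chern class of the origin identifies $\mathrm H^2(B^\wedge_p)$ with the inverse Breuil–Kisin twist [BL, §7]. So $\phi$ multiplies a generator by a unit times $[p]_q$. As $[p]_q\equiv x^{p-1}$ modulo $p$, this is a contradiction. ∎

## References

[An] B. Antieau, *Periodic cyclic homology and derived de Rham cohomology*, Ann. K-Theory 4 (2019).

[BL] B. Bhatt, J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.

[BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).

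[BS] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).

[D] S. Devalapurkar, *Spherochromatism in representation theory and arithmetic geometry*, Ph.D. thesis, Harvard University, 2025.

[DR] S. Devalapurkar, A. Raksit, *$\mathrm{THH}(\mathbb Z)$ and the image of J*, arXiv:2505.02218.

[El] N. Elkies, *The existence of infinitely many supersingular primes for every elliptic curve over $\mathbb Q$*, Invent. Math. 89 (1987).

[Ep] D. Epstein, *Steenrod operations in homological algebra*, Invent. Math. 1 (1966).

[HA] J. Lurie, *Higher Algebra*, 2017.

[HRW] J. Hahn, A. Raksit, D. Wilson, *A motivic filtration on the topological cyclic homology of commutative ring spectra*, arXiv:2206.11208.

[Ma] A. Mathew, *Kaledin's degeneration theorem and topological Hochschild homology*, arXiv:1710.09045.

[Mt] K. Matsumoto, *Degeneration theorems of Connes and Feigin–Tsygan type in mixed characteristic, with $q$-analogues*, arXiv:2605.14286.

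[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).

[Pe] A. Petrov, *Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator*, arXiv:2302.11389.

[PV] A. Petrov, V. Vologodsky, *On the periodic topological cyclic homology of a DG category in characteristic $p$*, arXiv:1912.03246.

[Re] S. Rezchikov, *Noncommutative Cartier formulae*, arXiv:2607.05360.

[SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.

[Sz] R. Szafarczyk, *An obstruction to lifting schemes to spectral schemes*, arXiv:2607.11853.

[W] F. Wagner, *$q$-de Rham cohomology and topological Hochschild homology over ku*, arXiv:2510.06057.

[WH] F. Wagner, *$q$-Hodge complexes over the Habiro ring*, arXiv:2510.04782.
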